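\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amsthm,amssymb,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Per}{Per}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Der}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\restr}{\mathbin{\llcorner}}
\newcommand{\iso}{SBV^{2,2}_{\rm iso}(\omega)}

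\begin{document}
\begin{center}
{\Large A short derivation of the Blake-Zisserman-Kirchhoff\\[1mm] plate theory}\\[0.5cm]
Claude. Autonomous unpublished manuscript\\[0.8cm]
\end{center}

\begin{abstract}
Santilli and Schmidt identified the bending limit of a thin elastic plate whose voids satisfy a minimal droplet assumption. We give a short proof of their theorem. Compactness and both parts of the lower bound come from one mollification of the deformation. The upper bound comes from bilinear interpolation on a well placed grid. No relaxation theorem is needed. The recovery sequences satisfy the minimal droplet assumption for every limit of finite energy, so the Minkowski content hypothesis of the original statement can be omitted.
\end{abstract}

\tableofcontents

\section{Introduction}

A thin elastic sheet with voids can bend, and it can break or fold along curves on which the voids concentrate. For a plate $\Omega_h=\omega\times(0,h)$ with deformation $v$ and void set $A$, these effects have comparable cost in the energy
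\[
 (v,A)\mapsto h^{-3}\int_{\Omega_h\setminus A}W(\nabla v)\dd x+h^{-1}\int_{\Omega_h\cap\partial^*A}\psi(\nu(A))\dd\cH^2 .
\]
Here $W$ is a stored energy function that vanishes on $\SO(3)$ and $\psi$ is an arbitrary norm.

For $A=\emptyset$ the limit $h\to0$ is Kirchhoff's plate theory, as Friesecke, James and M\"uller proved with their geometric rigidity estimate \cite{FJM02}. Energies with voids on a fixed domain were relaxed in \cite{BCS,SSmem}, their membrane limit was found in \cite{SSmem}, and brittle beams were treated in \cite{Schmidt}. For the energy above, Santilli and Schmidt \cite{SS} obtained a limit that adds to Kirchhoff's bending energy the length of the void boundary and twice the length of the cracks and folds. They work under a `minimal droplet assumption', which bounds the volume of thin neighborhoods of the voids by their surface energy. Their recovery sequences are shown to obey this assumption when the limit satisfies a condition on its outer Minkowski content.

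Friedrich, Kreutz and Zemas \cite{FKZ} later derived the same limit from a model in which a curvature penalization replaces the droplet assumption. Their lower bound uses a piecewise rigidity estimate, a Korn inequality for functions with small jump set and a blow-up to rods. In their model they construct recovery sequences for all limits, by approximating with maps whose failure to be isometric is small in terms of $h$. We use this idea as well.

The purpose of this note is to prove the theorem of \cite{SS} directly. Apart from the rigidity estimate of \cite{FJM02} and a reflection across $\partial\omega$, we only use textbook facts on $BV$ functions.

Let us describe the argument. For the lower bound we thicken the voids, selecting the thickness by the coarea formula as in \cite{SS}, and mollify the deformation at a smaller scale. (Mollification is a familiar way to produce approximate rotations in the elastic theory, see \cite{FJM06}.) Outside the thickened voids the mollified map has second derivatives bounded in $L^2$, and Ambrosio's theorem gives compactness. This replaces the cube decomposition, the interpolation of rigid motions and the subdivision into layers in \cite{SS}. Mollification hardly increases the elastic energy, so we can also compute the strain of the mollified map instead of the original one. Its dependence on the thickness variable is then read off from the symmetry of second derivatives. The factor $2$ in the crack energy is obtained by composing with maps into the unit circle. This is an instance of the usual method for jointly convex surface integrands \cite[Section~5.3]{AFP}, which was applied to voids in \cite{SSmem}.

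For the upper bound we cover the void and most of the jump set by a polygon and interpolate the limit on a grid of mesh size $o(h)$. The grid is positioned by averaging over translations, as in \cite{Chambolle}, and the few remaining squares that are cut by the jump set are added to the void. The walls of the void must be tilted in the anisotropic case. In \cite{SS} this is done by a change of variables that also enters the deformation. We attach wedges to the void instead, so that the classical Kirchhoff ansatz suffices. Since the voids are polyhedra, the droplet assumption reduces to an estimate for the volume of prisms.

\section{Notation and preliminaries}

We write $x=(x',x_3)$ for points of $\R^3$, $X'$ for the first two columns of a matrix $X$, and $\nabla'=(\partial_1,\partial_2)$. The dual of a norm $\psi$ is $\psi^\circ$, and $\dist_{\psi^\circ}$ is the associated distance. Otherwise distances and balls are Euclidean. By $\varphi_\rho$ we denote a standard radial mollifier with compact support in $B_\rho(0)$.

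Our notation for $BV$ functions is that of \cite{AFP}. Thus $\nabla f$ is the approximate gradient, $J_f$ the jump set, $f^\pm$ are the traces on it, and $\Der^jf$ is the jump part of the derivative $\Der f$. The space $SBV^2$ consists of the $SBV$ functions with $\nabla f\in L^2$ and a jump set of finite measure. The subsets of $U$ with finite perimeter in $U$ form the class $\cF(U)$. For such a set $E$, $\partial^*E$ is the essential boundary, $\nu(E)$ the outer normal and $E^0$ the set of points of density zero. We freely use the product, chain and coarea formulas and the lower semicontinuity of anisotropic perimeters. The two main tools are the following.

\begin{theorem}[{\cite[Theorem 3.1]{FJM02}}]\label{thm:rigidity}
There is a constant $C$ such that for every ball $B\subset\R^3$ and $v\in W^{1,2}(B,\R^3)$ some $R\in\SO(3)$ satisfies
$\int_B|\nabla v-R|^2\dd x\le C\int_B\dist^2(\nabla v,\SO(3))\dd x$.
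\end{theorem}

\begin{theorem}[{\cite[Theorems 4.7 and 4.8]{AFP}}]\label{thm:SBV}
Let $U\subset\R^n$ be open and bounded, and let $f_k\in SBV^2(U,\R^m)$ be such that $\|f_k\|_{L^\infty}+\|\nabla f_k\|_{L^2}+\cH^{n-1}(J_{f_k})$ is bounded. Then a subsequence converges in $L^1$ to some $f\in SBV^2(U,\R^m)$, with $\nabla f_k\rightharpoonup\nabla f$ in $L^2$, $\Der^jf_k\overset{*}{\rightharpoonup}\Der^jf$ and $\cH^{n-1}(J_f)\le\liminf_k\cH^{n-1}(J_{f_k})$.
\end{theorem}

The upper bound uses two more facts.

\medskip\noindent{\bf Slicing.} Let $V\subset\R^2$ be open and $f\in SBV(V,\R^m)$. For almost every line parallel to $\mathbf e_i$, the precise representative of $f$ is absolutely continuous, with derivative $\partial_if$, on each compact segment of that line contained in $V\setminus J_f$; see \cite[Section 3.11]{AFP}. For a rectifiable set $S\subset\R^2$ the area formula gives
\begin{equation}\label{eq:count}
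 \int_\R\#(S\cap\{x_i=t\})\dd t\le\cH^1(S).
\end{equation}

\noindent{\bf Reflection.} If $\omega$ is a bounded Lipschitz domain, there is a bi-Lipschitz map of a neighborhood of $\partial\omega$ that fixes $\partial\omega$ pointwise and exchanges its two sides; see \cite[Section 3.1]{CFI}. This gives a bounded open set $\tilde\omega\supset\overline\omega$ and a map $\Phi:\tilde\omega\to\overline\omega$ that equals the identity on $\overline\omega$ and the reflection elsewhere. It satisfies $|x'-\Phi(x')|\le C\dist(x',\omega)$. If $f\in SBV^2(\omega,\R^m)$, then $f\circ\Phi\in SBV^2(\tilde\omega,\R^m)$, and the two traces of $f\circ\Phi$ on $\partial\omega$ agree.

\section{Models and main results}

Let $\omega\subset\R^2$ be a bounded Lipschitz domain, $\Omega_h=\omega\times(0,h)$ and $\Omega=\Omega_1$. Let $\psi$ be a norm on $\R^3$. The Borel function $W:\R^{3\times3}\to[0,\infty)$ is assumed to be $C^2$ near $\SO(3)$ and to satisfy
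\[
 W(\Id)=0,\qquad W(RX)=W(X),\qquad c\dist^2(X,\SO(3))\le W(X)\le C(1+|X|^2)
\]
for all $X\in\R^{3\times3}$ and $R\in\SO(3)$, with constants $c,C>0$. The form $Q_3(X)=\Der^2W(\Id)[X,X]$ depends only on $\sym X$ and is positive definite on symmetric matrices. For $X\in\R^{2\times2}$ and $\nu\in\R^2$ put
\[
 Q_2(X)=\min_{b\in\R^3}Q_3\begin{pmatrix}X&b'\\0&b_3\end{pmatrix},\qquad \psi_0(\nu)=\min_{c\in\R}\psi(\nu,c).
\]
The minimizer $b=b(X)$ is linear in $X$, and $Q_2(X)=Q_2(\sym X)\le Q_3(Y)$ whenever $X$ is the upper left block of $Y$.

A pair $(y,D)$ on $\Omega$ corresponds to the pair $(v,A)$ on $\Omega_h$ given by $y(x)=v(x',hx_3)$ and $A=\operatorname{diag}(1,1,h)D$. With $\nabla_h=(\nabla',h^{-1}\partial_3)$ and
\[
 \Per_h(D,U)=\int_{U\cap\partial^*D}\psi\big(\nu'(D),h^{-1}\nu_3(D)\big)\dd\cH^2
\]
one has $\int_{\Omega_h\cap\partial^*A}\psi(\nu(A))\dd\cH^2=h\Per_h(D,\Omega)$, and the energy becomes
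\[
 \cE_h(y,D)=h^{-2}\int_{\Omega\setminus D}W(\nabla_hy)\dd x+\Per_h(D,\Omega)
\]
on $W^{1,2}(\Omega,\R^3)\times\cF(\Omega)$. It is $+\infty$ for all other pairs. Along a family $(y_h,D_h)$ we call the two terms $\cB_h$ and $\cS_h$, and we write $(v_h,A_h)$ for the corresponding pairs on $\Omega_h$.

Let $A^{(t)}=\{x\in\R^3:\dist_{\psi^\circ}(x,A)\le t\}$ and $\Omega_h^-=\{x\in\Omega_h:\dist(x',\partial\omega)>h\}$. Following \cite{SS}, the family $(D_h)_{0<h<1}$ satisfies the \emph{$\psi$-minimal droplet assumption} if
\begin{equation}\label{eq:drop}
 \cL^3\big((A_h^{(sh)}\setminus A_h)\cap\Omega_h^-\big)\le sh^2\big[(1+\zeta(h+s))\,\cS_h+\zeta(h+s)\big]\qquad\text{for all }s,h\in(0,1),
\end{equation}
where $\zeta:(0,2)\to(0,\infty)$ is some increasing function with $\zeta(0+)=0$.

Functions and sets on $\omega$ are identified with their $x_3$-independent extensions to $\Omega$. The space $\iso$ consists of all bounded $r\in SBV^2(\omega,\R^3)$ such that $\nabla r\in SBV^2(\omega,\R^{3\times2})$ and
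\[
 R=(\nabla r,n)\in\SO(3)\quad\text{a.e.,}\qquad\text{where } n=\partial_1r\wedge\partial_2r .
\]
For such $r$ let $\II=(-\partial_j\partial_ir\cdot n)_{ij}=(\nabla r)^T\nabla n$. Let $J=J_r\cup J_{\nabla r}$, which is the jump set of $(r,R)$ up to an $\cH^1$-null set. For $D\in\cF(\omega)$ consider the measure
\begin{equation}\label{eq:sigma}
 \sigma=2\psi_0(\nu(J))\,\cH^1\restr(J\cap D^0)+\psi_0(\nu(D))\,\cH^1\restr\partial^*D .
\end{equation}
If $D\in\cF(\omega)$ and $y=r$ a.e.\ on $\Omega\setminus D$ for some $r\in\iso$, the limit energy is
\[
 \cE(y,D)=\frac1{24}\int_{\omega\setminus D}Q_2(\II)\dd x'+\sigma(\omega).
\]
This value does not depend on the choice of $r$. In all other cases $\cE(y,D)=+\infty$.

\begin{theorem}\label{thm:main}
Let $(y,D)\in L^\infty(\Omega,\R^3)\times\cF(\Omega)$.
\begin{itemize}
\item[(i)] Suppose that $y_h\to y$ and $\chi_{D_h}\to\chi_D$ in $L^1$, that $\limsup_h\|y_h\|_{L^\infty}<\infty$, and that $(D_h)$ satisfies the $\psi$-minimal droplet assumption. Then
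\[
 \liminf_{h\to0}\cE_h(y_h,D_h)\ge\cE(y,D).
\]
\item[(ii)] There are $(y_h,D_h)\in L^\infty(\Omega,\R^3)\times\cF(\Omega)$ with $y_h\to y$ and $\chi_{D_h}\to\chi_D$ in $L^1$,
\[
 \|y_h\|_{L^\infty}\le\|y\|_{L^\infty}+h\qquad\text{and}\qquad\lim_{h\to0}\cE_h(y_h,D_h)=\cE(y,D).
\]
If $\cE(y,D)<\infty$, they can be chosen so that \eqref{eq:drop} holds with $\zeta(t)=C_\psi t$, where $C_\psi$ depends only on $\psi$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item This is the main theorem of \cite{SS}. There the last assertion is proved under the Minkowski content condition, and it is asked whether that condition is needed.
\item As in \cite{SS}, the values of the deformation inside the void play no role. We have built this into the definition of $\cE$, because the example $D_h=D=\Omega$ shows that (i) cannot force $y$ to be isometric on $D$.
\end{enumerate}
\end{remark}

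\section{Compactness}\label{sec:compactness}

The rigidity estimate enters only through the following lemma.

\begin{lemma}\label{lem:moll}
Let $v\in W^{1,2}(B_\rho(x),\R^3)$, $F=\varphi_\rho*\nabla v$ and $e=\fint_{B_\rho(x)}W(\nabla v)$. Then, at the point $x$,
\begin{equation}\label{eq:moll1}
 \dist^2(F,\SO(3))+\rho^2|\nabla F|^2\le Ce .
\end{equation}
Moreover, for each $\eta>0$ there is $e_\eta>0$, independent of $v$, $x$ and $\rho$, such that at $x$
\begin{equation}\label{eq:moll2}
 \tfrac12Q_3\big(\tfrac12(F^TF-\Id)\big)\le\varphi_\rho*W(\nabla v)+\eta e\qquad\text{if }e\le e_\eta .
\end{equation}
\end{lemma}

\begin{proof}
Theorem~\ref{thm:rigidity} gives a rotation $R$ such that $X=R^T\nabla v-\Id$ satisfies $\fint_{B_\rho(x)}|X|^2\le Ce$. Since $R^TF-\Id=\varphi_\rho*X$ and $R^T\partial_iF=\partial_i\varphi_\rho*X$, we get \eqref{eq:moll1}. We also see that $\bar X=\varphi_\rho*X(x)$ satisfies $|\bar X|^2\le Ce$.

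Choose $\delta>0$ with $W(\Id+Z)+\eta|Z|^2\ge\frac12Q_3(Z)$ for $|Z|\le\delta$. If $e$ is small enough, then
\[
 W(\Id+Z)+\eta|Z|^2\ge\Der^2W(\Id)[\bar X,Z]-\tfrac12Q_3(\bar X)\qquad\text{for all }Z\in\R^{3\times3}.
\]
Indeed, for $|Z|\le\delta$ this follows from $Q_3(Z-\bar X)\ge0$. For $|Z|>\delta$ the left side is at least $\eta\delta|Z|$ and the right side is at most $C\sqrt e\,|Z|$. Inserting $Z=X$ and averaging with $\varphi_\rho$ yields
\[
 \tfrac12Q_3(\bar X)\le\varphi_\rho*W(\nabla v)(x)+C\eta e .
\]
Finally, $\frac12(F^TF-\Id)=\sym\bar X+\frac12\bar X^T\bar X$, so the left side of \eqref{eq:moll2} equals $\frac12Q_3(\bar X)+O(e^{3/2})$. As $\eta$ was arbitrary, \eqref{eq:moll2} follows.
\end{proof}

\begin{theorem}\label{thm:compact}
Suppose that $(D_h)$ satisfies \eqref{eq:drop} and that $\cE_h(y_h,D_h)+\|y_h\|_{L^\infty}$ is bounded along a sequence $h\to0$. Then there is $(r,D)\in\iso\times\cF(\omega)$ such that, for a subsequence, $\chi_{D_h}\to\chi_D$ and $\chi_{\Omega\setminus D_h}y_h\to\chi_{\omega\setminus D}\,r$ in $L^1(\Omega)$.
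\end{theorem}

\begin{proof}
For every set $E$ of finite perimeter in an open set $U$ we have
\begin{equation}\label{eq:vertical}
 |\Der\chi_E|(U)+h^{-1}|\Der_3\chi_E|(U)\le C\Per_h(E,U).
\end{equation}
So we may assume that $\chi_{D_h}\to\chi_D$ in $L^1$ with $D\in\cF(\omega)$, and that $y_h\overset{*}{\rightharpoonup}y$ in $L^\infty$. Fix $s\in(0,\frac12)$ and an open set $\omega'\subset\subset\omega$, and put $U=\omega'\times(s,1-s)$. We only consider $h<\min\{s,\dist(\omega',\partial\omega)\}$. Constants may depend on $s$, but not on $h$ or $\omega'$.

\medskip\noindent{\bf Thickening the voids.}
The function $\delta_h(x)=\min\{1,h^{-1}\dist_{\psi^\circ}((x',hx_3),A_h)\}$ vanishes on $D_h$ and satisfies $\psi(\nabla_h\delta_h)\le h^{-1}$ a.e. By \eqref{eq:drop},
\[
 \cL^3\big(U\cap\{\delta_h\le s\}\setminus D_h\big)\le sh\Lambda_h,\qquad\text{where }\Lambda_h=(1+\zeta(2s))\cS_h+\zeta(2s).
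\]
The coarea formula therefore gives $\int_{s^2}^s\Per_h(\{\delta_h>t\},U)\dd t\le s\Lambda_h$. Hence there are $t_h\in(s^2,s)$ such that the sets $M_h=U\cap\{\delta_h>t_h\}$ satisfy
\begin{equation}\label{eq:Mh}
 \Per_h(M_h,U)\le\frac{\Lambda_h}{1-s},\qquad\chi_{M_h}\to\chi_{\omega\setminus D}\quad\text{in }L^1(U).
\end{equation}

\noindent{\bf Mollification.}
Choose $\gamma\in(0,s)$ with $\psi^\circ\le s^2$ on $B_\gamma(0)$ and let $\rho=\gamma h$. The ball $B_\rho(x',hx_3)$ lies in $\Omega_h$ if $x\in U$, and it misses $A_h$ if $x\in M_h$. With $W_h=\chi_{\Omega_h\setminus A_h}W(\nabla v_h)$ we define on $U$
\begin{align*}
 u_h(x)&=(\varphi_\rho*v_h)(x',hx_3),& F_h&=\nabla_hu_h,\\
 e_h(x)&=\fint_{B_\rho(x',hx_3)}W_h,& \tilde e_h(x)&=(\varphi_\rho*W_h)(x',hx_3).
\end{align*}
Since $\int W_h=h^3\cB_h$, we have
\begin{equation}\label{eq:eh}
 e_h\le C,\qquad\int_Ue_h\dd x\le h^2\cB_h,\qquad\int_U\tilde e_h\dd x\le h^2\cB_h .
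\end{equation}
Thus \eqref{eq:moll1} yields
\begin{equation}\label{eq:bounds}
 |u_h|+|F_h|\le C\ \text{ on }M_h,\qquad\int_{M_h}h^{-2}\dist^2(F_h,\SO(3))+|\nabla_hF_h|^2\dd x\le C .
\end{equation}
The standard estimate for the error of mollification gives
\begin{equation}\label{eq:close}
 \int_{M_h}|u_h-y_h|^2\dd x\le\rho^2\int_{\Omega\setminus D_h}|\nabla_hy_h|^2\dd x\le Ch^2 .
\end{equation}

\noindent{\bf Convergence.}
By \eqref{eq:vertical}, \eqref{eq:Mh} and \eqref{eq:bounds}, Theorem~\ref{thm:SBV} applies to $f_h=\chi_{M_h}(u_h,F_h)$, and $|\Der_3f_h|(U)\le Ch$. Any subsequential limit $(u,F)\in SBV^2(U)$ is therefore independent of $x_3$. By \eqref{eq:close} we have $u=\chi_{\omega\setminus D}\,y$. By \eqref{eq:Mh} and \eqref{eq:bounds}, $F=0$ on $D$ and $F\in\SO(3)$ outside $D$. Passing to the limit in $\nabla'(\chi_{M_h}u_h)=\chi_{M_h}F_h'$ gives $F'=\nabla'u$. These properties determine $(u,F)$, so no further subsequence is needed.

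Define $r=y$ outside $D$ and $r=(x',0)$ on $D$. The sets $U$ exhaust $\Omega$, so $r$ is independent of $x_3$. For fixed $s$ our bounds are uniform in $\omega'$, so $r\in\iso$. We have shown that, for all $s$ and $\omega'$,
\begin{equation}\label{eq:conv}
 \chi_{M_h}(u_h,F_h)\to\chi_{\omega\setminus D}(r,R)\ \text{ in }L^1(U),\qquad
 \chi_{M_h}\nabla'F_h\rightharpoonup\chi_{\omega\setminus D}\nabla R\ \text{ in }L^2(U).
\end{equation}
Together with \eqref{eq:close} and the $L^\infty$ bound, this proves the theorem.
\end{proof}

\section{The lower bound}

To prove Theorem~\ref{thm:main}(i), we pass to a sequence along which the energies converge to their lower limit, which we may assume to be finite. By Theorem~\ref{thm:compact}, $D\in\cF(\omega)$ and $y$ agrees outside $D$ with some $r\in\iso$. We keep the notation of Section~\ref{sec:compactness}.

\medskip\noindent{\bf The surface part.}
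For a subsequence, the measures $\mu_h=\Per_h(M_h,\cdot)$ converge weakly* in $U$ to a measure $\mu$ with $\mu(U)\le\liminf_h\Lambda_h/(1-s)$. Fix $\lambda\in\R^{12}$ and $\xi\in\R^2$ with $\psi_0^\circ(\xi)\le1$. By \eqref{eq:conv} the complex valued functions
\[
 w_h=\chi_{M_h}\exp\big(\mathrm i\lambda\cdot(u_h,F_h)\big)\qquad\text{converge in $L^1(U)$ to}\qquad w=\chi_{\omega\setminus D}\exp\big(\mathrm i\lambda\cdot(r,R)\big),
\]
and Theorem~\ref{thm:SBV} shows that $\Der^jw_h\overset{*}{\rightharpoonup}\Der^jw$. The function $w_h$ jumps only on $\partial^*M_h$, and its jump has modulus $1$. Since $|\xi\cdot\nu'|\le\psi_0(\nu')\le\psi(\nu',h^{-1}\nu_3)$, the component of $\Der^jw_h$ in the direction $(\xi,0)$ satisfies $|\Der^j_\xi w_h|\le\mu_h$. Consequently $|\Der^j_\xi w|\le\mu$.

Let $\Sigma=U\cap\big(((J\cap D^0)\cup\partial^*D)\times\R\big)$, and let $\theta$ be the density of the absolutely continuous part of $\mu$ with respect to $\cH^2\restr\Sigma$. We have just seen that
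\[
 \theta\ge|w^+-w^-|\,|\xi\cdot\nu'(\Sigma)|\qquad\cH^2\text{-a.e.\ on }\Sigma .
\]
Now take the supremum over countable dense sets of $\lambda$ and $\xi$. The supremum of the second factor is $\psi_0(\nu'(\Sigma))$. The first factor equals $1$ on $\partial^*D$. On $J\cap D^0$ its supremum is $2$, because $(r,R)^+\ne(r,R)^-$ there. Hence $\mu(U)\ge(1-2s)\sigma(\omega')$. Letting $s\to0$ and $\omega'\nearrow\omega$, we obtain
\[
 \liminf_{h\to0}\cS_h\ge\sigma(\omega).
\]

\noindent{\bf The bulk part.}
Let $\omega_h$ be the set of $x'\in\omega'$ for which $\chi_{M_h}(x',\cdot)=1$ a.e.\ in $(s,1-s)$. Since $|\Der_3\chi_{M_h}|(U)\le Ch$, the slice $\chi_{M_h}(x',\cdot)$ is a.e.\ constant for all $x'$ outside a set of area at most $Ch$. Hence $\chi_{\omega_h}\to\chi_{\omega\setminus D}$ in $L^1(\omega')$. Consider the in-plane strain
\[
 E_h=\frac{\chi_{\omega_h}}{2h}\big((F_h')^TF_h'-\Id_{2\times2}\big).
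\]
It is bounded in $L^2(U)$ by \eqref{eq:bounds}. Pass to a subsequence that realizes $\liminf_h\cB_h$ and along which $E_h\rightharpoonup E$. As $u_h$ is smooth, $h^{-1}\partial_3F_h'=\nabla'(F_h\mathbf e_3)$, and so
\[
 \partial_3E_h=\sym\big((\chi_{\omega_h}F_h')^T\,\chi_{M_h}\nabla'(F_h\mathbf e_3)\big)\rightharpoonup\chi_{\omega\setminus D}\sym\big((\nabla r)^T\nabla n\big).
\]
Here we used \eqref{eq:conv}: the first factor converges boundedly in measure and the second weakly in $L^2$. It follows that $E=E_0(x')+(x_3-\frac12)\chi_{\omega\setminus D}\sym\II$ for some $E_0\in L^2(\omega',\R^{2\times2})$.

By \eqref{eq:eh} the set $\{e_h>h\}$ has measure at most $Ch$, so also $\chi_{\{e_h\le h\}}E_h\rightharpoonup E$. For $h\le e_\eta$, \eqref{eq:moll2} and \eqref{eq:eh} give
\[
 \frac12\int_UQ_2(\chi_{\{e_h\le h\}}E_h)\dd x\le h^{-2}\int_U(\tilde e_h+\eta e_h)\dd x\le(1+\eta)\cB_h .
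\]
Since $Q_2$ is convex, $\eta$ is arbitrary and $x_3-\frac12$ has mean zero on $(s,1-s)$, we conclude that
\[
 \liminf_{h\to0}\cB_h\ge\frac12\int_UQ_2(E)\dd x\ge\frac{(1-2s)^3}{24}\int_{\omega'\setminus D}Q_2(\II)\dd x' .
\]
Letting $s\to0$ and $\omega'\nearrow\omega$ completes the proof of Theorem~\ref{thm:main}(i). \hfill$\Box$

\section{The upper bound}

We turn to Theorem~\ref{thm:main}(ii). One of the maps $y$ and $y+h\chi_{\{x_3<1/2\}}\mathbf e_1$ is not in $W^{1,2}$. Taking it as $y_h$, with $D_h=D$, settles the case $\cE(y,D)=\infty$. So let $\cE(y,D)<\infty$, and let $r\in\iso$ agree with $y$ outside $D$.

If $y=0$, then $\omega\setminus D$ is a null set and we take $(y_h,D_h)=(0,\Omega)$. Otherwise we arrange that $\|r\|_{L^\infty}\le\|y\|_{L^\infty}$ by redefining $r$ on $D$ as $(x'-\eta\lfloor x'/\eta\rfloor,0)$ with a small $\eta>0$. It suffices to treat small $h$, since $(y_h,D_h)=(0,\emptyset)$ is admissible for the other values. Below, $C_\psi$ stands for constants that depend only on $\psi$.

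\medskip\noindent{\bf Extension and covering.}
Extend $R$, $\chi_D$ and $r$ to $\tilde\omega$ by $R\circ\Phi$, $\chi_D\circ\Phi$ and
\[
 x'\mapsto r(\Phi(x'))+R'(\Phi(x'))\,(x'-\Phi(x')),
\]
keeping their names, and put $n=R\mathbf e_3$. When the last expression is differentiated, the two terms $R'(\Phi)\nabla\Phi$ cancel. Hence, a.e.\ in $\tilde\omega$,
\begin{equation}\label{eq:ext}
 R\in\SO(3),\qquad|\nabla r-R'|\le C\dist(\cdot,\omega)|\nabla R|,\qquad|r|\le\|y\|_{L^\infty}+C\dist(\cdot,\omega).
\end{equation}
Let $J$ now be the jump set of $(r,R)$ in $\tilde\omega$ and define $\sigma$ on $\tilde\omega$ by \eqref{eq:sigma}. Then $\sigma(\partial\omega)=0$.

For $\eps\in(0,1)$ take the neighborhood $V$ of $\overline\omega$ and the polygon $P$ of Lemma~\ref{lem:polygon}. Subdivide the sides of $P$ so that those which meet $\overline\omega$ lie in $V$. Call these sides $S_1,\dots,S_m$ and their outer normals $\nu_1,\dots,\nu_m$. Then
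\begin{equation}\label{eq:sides}
 \sum_{j=1}^m\psi_0(\nu_j)\cH^1(S_j)\le\sigma(\omega)+\eps .
\end{equation}
For fixed $\eps$ the following statements hold for all small $h$:
\begin{itemize}
\item $mh\le\eps$;
\item the $\sqrt h$-neighborhood of $\omega$ lies in $V$ and meets no other side of $P$;
\item the set $J_h=\{x'\in J\cap V:B_{2h}(x')\not\subset P\}$ satisfies $\cH^1(J_h)\le\eps$.
\end{itemize}
From now on $\eps=\eps(h)$ tends to $0$ so slowly that they remain true, and $\ell=\eps h$.

\medskip\noindent{\bf The grid.}
For $z\in(0,\ell)^2$ consider the square grid with vertices $z+\ell\Z^2$. Let $q(x')$ be the closed grid square containing $x'$. Put $\Psi=(r,R,\nabla R)\in L^2(\tilde\omega)$ and
\[
 \Delta(x')=\Big(\fint_{\partial q(x')}|\Psi-\Psi(x')|^2\dd\cH^1\Big)^{1/2},\qquad x'\in\omega .
\]
As $z$ varies, a point with a given relative position on $\partial q(x')$ is uniformly distributed in a square of side $\ell$ contained in $x'+[-\ell,\ell]^2$. By Fubini's theorem the mean of $\|\Delta\|_{L^2(\omega)}^2$ over $z$ is thus at most $\sup_{|a|\le2\ell}\|\Psi(\cdot+a)-\Psi\|^2_{L^2(\omega)}$, which tends to $0$. By \eqref{eq:count} the mean number of points of $J_h$ on the grid lines is at most $2\eps/\ell=2/h$.

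Choose $z$ so that neither quantity exceeds three times its mean. Avoiding a null set of $z$, we also ensure that $(r,R)$ has the slicing property on all grid lines, and that \eqref{eq:ext} holds at the vertices and $\cH^1$-a.e.\ on the lines. Let $q_1,\dots,q_N$ be the squares that meet $\omega$ and whose boundary meets $J_h$. Then
\begin{equation}\label{eq:grid}
 N\le24/h,\qquad\|\Delta\|_{L^2(\omega)}\to0 .
\end{equation}

\noindent{\bf The voids.}
Choose $c_j\in\R$ with $\psi(\nu_j,c_j)=\psi_0(\nu_j)$. There is a constant $\kappa=\kappa(\psi)$ with $|c_j|<\kappa$. We attach to the side $S_j$ the wedge
\[
 T_j=\{(x'+t\nu_j,x_3):x'\in S_j,\ 0\le x_3\le h,\ 0\le t\le\kappa h-c_jx_3\}
\]
and set
\[
 K_h=\big((\overline P\cup q_1\cup\dots\cup q_N)\times[0,h]\big)\cup T_1\cup\dots\cup T_m,\qquad A_h=K_h\cap\Omega_h .
\]
By \eqref{eq:sides} and \eqref{eq:grid}, the wedges and the columns $q_k\times[0,h]$ have total volume $O(h^2)$. Hence the rescaled sets $D_h$ satisfy $\chi_{D_h}\to\chi_D$ in $L^1(\Omega)$.

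By a \emph{wall} we mean the outer face $\{t=\kappa h-c_jx_3\}$ of a wedge, one of the two end faces of a wedge, or a vertical face of a column. The walls are convex quadrilaterals contained in $K_h$. Over the $\sqrt h$-neighborhood of $\omega$ they cover the boundary of $K_h$ relative to the slab $\R^2\times[0,h]$, because $S_j\times[0,h]$ has $\overline P\times[0,h]$ on one side and $T_j$ on the other.

The outer face of $T_j$ has normal $(\nu_j,c_j)/(1+c_j^2)^{1/2}$ and area $h(1+c_j^2)^{1/2}\cH^1(S_j)$, so its surface energy is $h\psi_0(\nu_j)\cH^1(S_j)$. The other walls have total area at most $C_\psi(mh^2+N\ell h)\le C_\psi\eps h$. Therefore
\begin{equation}\label{eq:surf}
 \cS_h\le\sigma(\omega)+C_\psi\eps .
\end{equation}

\noindent{\bf The deformations.}
On the squares that meet $\omega$, let $r_h$ and $n_h$ be the continuous, piecewise bilinear interpolants of the values of $r$ and $n$ at the vertices. Let $R_h(x')\in\SO(3)$ be the value of $R$ at the lower left vertex of $q(x')$. The functions $g=|\nabla R|+\Delta$ are bounded in $L^2(\omega)$.

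Let $x\in\Omega\setminus D_h$ and $q=q(x')$. Then $q$ is not one of the $q_k$ and is not contained in $P$, so $\partial q\cap J=\emptyset$ by the definition of $J_h$. Thus $(r,R)$ is absolutely continuous on $\partial q$. From $\fint_{\partial q}|\nabla R|\le g(x')$ and \eqref{eq:ext} we get
\[
 \sup_{\partial q}|R-R_h(x')|+\fint_{\partial q}|\nabla r-R_h'(x')|\dd\cH^1\le C\ell g(x').
\]
The derivative $\partial_i(r_h,n_h)(x')$ is a convex combination of the means of $\partial_i(r,n)$ over the two edges of $q$ parallel to $\mathbf e_i$. Hence, a.e.\ on $\Omega\setminus D_h$,
\begin{equation}\label{eq:interp}
 |(\nabla r_h,n_h)-R_h|\le C\ell g,\quad|\nabla n_h-\nabla n|\le C\Delta,\quad|r_h-r|+|R_h-R|\le C(\Delta+\ell+\ell g).
\end{equation}

Let $d=R\,b(\II)\in L^2(\omega,\R^3)$. Since $n^T\nabla n=0$, we have $Q_3(R^T(\nabla n,d))=Q_2(\II)$. Choose smooth $d_h\to d$ in $L^2$ with $h\|d_h\|_{W^{1,\infty}}\to0$. With $\tau=x_3-\frac12$ we use the ansatz of \cite{FJM02},
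\[
 \hat y_h=r_h+h\tau n_h+\tfrac12h^2\tau^2d_h,\qquad
 \nabla_h\hat y_h=(\nabla r_h,n_h)+h\tau(\nabla n_h,d_h)+\tfrac12h^2\tau^2(\nabla d_h,0).
\]
As $\ell/h\to0$, \eqref{eq:grid} and \eqref{eq:interp} show that
\[
 G_h=\chi_{\Omega\setminus D_h}\,h^{-1}(R_h^T\nabla_h\hat y_h-\Id)\to G=\chi_{\omega\setminus D}\,\tau R^T(\nabla n,d)\qquad\text{in }L^2(\Omega).
\]
Our assumptions imply $W(\Id+X)\le C|X|^2$ for all $X$. So Taylor's formula and Vitali's theorem give
\begin{equation}\label{eq:bulk}
 h^{-2}\int_{\Omega\setminus D_h}W(\nabla_h\hat y_h)\dd x=h^{-2}\int_\Omega W(\Id+hG_h)\dd x\to\frac12\int_\Omega Q_3(G)\dd x=\frac1{24}\int_{\omega\setminus D}Q_2(\II)\dd x' .
\end{equation}
By \eqref{eq:ext}, $\|\hat y_h\|_{L^\infty}\le\|y\|_{L^\infty}+\frac h2+o(h)$.

It remains to adjust the values inside the void. Take $\tilde y_h\in C^\infty(\overline\Omega,\R^3)$ with $\tilde y_h\to y$ in $L^1$ and $\|\tilde y_h\|_{L^\infty}\le\|y\|_{L^\infty}$. Take $\vartheta_h\in C_c^\infty(P,[0,1])$ with $\cL^2(P\cap\{\vartheta_h\ne1\})\le h$. The Lipschitz map
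\[
 y_h=(1-\vartheta_h)\hat y_h+\vartheta_h\tilde y_h
\]
equals $\hat y_h$ outside $D_h$ and obeys the required $L^\infty$ bound for small $h$. By \eqref{eq:interp}, $y_h\to y$ in $L^1$.

\medskip\noindent{\bf The minimal droplet assumption.}
Let $s\in(0,1)$ and $t=sh$, and let $\Gamma$ be the union of the edges of all walls. By \eqref{eq:sides} and \eqref{eq:grid}, $\Gamma$ consists of at most $C_\psi/h$ segments of total length at most $C_\psi(1+\sigma(\omega))$.

Consider $x\in(A_h^{(t)}\setminus A_h)\cap\Omega_h^-$ and the $\psi^\circ$-ball $B=\{x\}^{(2t)}$. A $\psi^\circ$-nearest point of $K_h$ to $x$ belongs to the boundary of $K_h$ relative to the slab, and hence to a wall $Y$. There are two cases.
\begin{itemize}
\item Suppose that $B$ misses $\Gamma$ and lies in $\omega\times\R$. The intersection of $B$ with the plane of $Y$ is convex, meets $Y$ and misses its edges. It therefore lies in the relative interior of $Y$, and so in $K_h\cap\Omega_h$. By Lemma~\ref{lem:tube}, these points $x$ fill a volume of at most $th\cS_h$.
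\item Otherwise $\dist(x,\Gamma)\le C_\psi t$. This is clear if $B$ meets $\Gamma$. If $B$ leaves $\omega\times\R$, then $h\le C_\psi t$ because $x\in\Omega_h^-$, and every point of a wall is within $C_\psi h$ of $\Gamma$. A segment of length $L$ accounts for a volume of at most $C_\psi t^2(L+t)$ of such points.
\end{itemize}
Adding up, we find
\begin{equation}\label{eq:tube}
 \cL^3\big((A_h^{(sh)}\setminus A_h)\cap\Omega_h^-\big)\le sh^2\big[\cS_h+C_\psi s(1+\sigma(\omega))\big].
\end{equation}
Thus \eqref{eq:drop} holds for some $\zeta$, and Theorem~\ref{thm:main}(i) applies to $(y_h,D_h)$. In view of \eqref{eq:surf} and \eqref{eq:bulk}, it shows that $\cE_h(y_h,D_h)\to\cE(y,D)$ and $\cS_h\to\sigma(\omega)$. In particular $1+\sigma(\omega)\le2(1+\cS_h)$ for small $h$. Inserted into \eqref{eq:tube}, this gives \eqref{eq:drop} with $\zeta(t)=2C_\psi t$. \hfill$\Box$

\appendix
\section{Auxiliary results}

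\subsection*{Covering by a polygon}

Write $\Per_0(E,V)=\int_{V\cap\partial^*E}\psi_0(\nu(E))\dd\cH^1$. By a polygon we mean a bounded open subset of $\R^2$ that is bounded by finitely many disjoint simple closed polygonal curves and lies locally on one side of them. The second half of the next proof is the one-sided approximation argument of \cite{ComiTorres}, which is also used in \cite{SSmem}.

\begin{lemma}\label{lem:polygon}
Let $D\in\cF(\tilde\omega)$, let $J\subset\tilde\omega$ be rectifiable with $\cH^1(J)<\infty$, and define $\sigma$ by \eqref{eq:sigma}. For every $\eps>0$ there are an open set $V$ with $\overline\omega\subset V\subset\subset\tilde\omega$ and a polygon $P$ such that
\[
 \cL^2(V\cap(P\triangle D))<\eps,\qquad\cH^1(V\cap J\setminus P)<\eps,\qquad\Per_0(P,V)<\sigma(\overline\omega)+\eps .
\]
\end{lemma}

\begin{proof}
Choose an open set $V'$ with $\overline\omega\subset V'\subset\subset\tilde\omega$ and $\sigma(V')<\sigma(\overline\omega)+\eps/4$. Up to a set of length less than $\eps$, the set $J\cap D^0\cap V'$ is a finite disjoint union of compact subsets of $C^1$ graphs. Cover these subsets by finitely many arcs of the graphs, with total $\psi_0$-length at most $\int_{J\cap D^0\cap V'}\psi_0(\nu(J))\dd\cH^1+\eps/4$. Enclose each arc, apart from its endpoints, in a thin open strip bounded by two translates of the arc and two short segments. If the strips are thin enough, their union $E$ with $D$ satisfies
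\[
 \cL^2(E\setminus D)<\eps,\qquad\cH^1(V'\cap J\cap E^0)<\eps,\qquad\Per_0(E,V')<\sigma(\overline\omega)+\eps .
\]

Fix an open set $V$ with $\overline\omega\subset V\subset\subset V'$ and $|\Der\chi_E|(\partial V)=0$. Let $g_k$ be continuous, piecewise affine functions of compact support with $\|g_k-\varphi_{1/k}*\chi_E\|_{W^{1,\infty}}\to0$. For every $t\in(0,1)$ the sets $P_{k,t}=\{g_k>t\}$ converge to $E$ in measure, so $\liminf_k\Per_0(P_{k,t},V)\ge\Per_0(E,V)$. On the other hand, the coarea formula and Jensen's inequality give
\[
 \int_0^1\Per_0(P_{k,t},V)\dd t\le\int_V\psi_0(\nabla g_k)\dd x'\le\Per_0(E,V)+o(1).
\]
By Fatou's lemma, $\liminf_k\Per_0(P_{k,t},V)=\Per_0(E,V)$ for a.e.\ $t$. Fix such a $t<\frac12$ that is not a nodal value of any $g_k$, so that each $P_{k,t}$ is a polygon. At $\cH^1$-a.e.\ point of $V\setminus E^0$, the set $E$ either has density $1$ or blows up to a half-plane, and there $g_k$ tends to $1$ or to $\frac12$. Hence $\cH^1(V\cap J\setminus(E^0\cup P_{k,t}))\to0$, and we can take $P=P_{k,t}$ for a suitable large $k$.
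\end{proof}

\subsection*{Neighborhoods of polyhedra}

\begin{lemma}\label{lem:tube}
Let $K\subset\R^3$ be a finite union of compact convex polytopes with nonempty interior, let $O\subset\R^3$ be open and let $t>0$. Let $X$ be the set of $x\in K^{(t)}\setminus K$ for which some plane $\Pi$ through a $\psi^\circ$-nearest point of $K$ to $x$ satisfies $\Pi\cap\{x\}^{(2t)}\subset K\cap O$. Then $X$ has outer measure at most $t\int_{O\cap\partial^*K}\psi(\nu(K))\dd\cH^2$.
\end{lemma}

\begin{proof}
For each unit vector $\nu$ fix $\xi_\nu$ with $\psi^\circ(\xi_\nu)=1$ and $\xi_\nu\cdot\nu=\psi(\nu)$. Let $x\in X$ and $\delta=\dist_{\psi^\circ}(x,K)\in(0,t]$. The condition on $\Pi$ implies $\dist_{\psi^\circ}(x,\Pi)=\delta$. If $\nu$ is the normal of $\Pi$ pointing towards $x$, this distance is attained at $a=x-\delta\xi_\nu$. So $a$ is also a nearest point of $K$. In particular $a\in O\cap\partial K$, and the segment $(a,x]$ misses $K$. Moreover, $K$ contains a neighborhood of $a$ in $\Pi$.

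For almost every $x\in X$ we have $a\in\Sigma_\nu=\{p\in O\cap\partial^*K:\nu(K)(p)=\nu\}$, with $\nu$ in a fixed finite set. Indeed, one of the polytopes contains $a$ together with a two-dimensional piece of $\Pi$. We may discard the null set where the Lipschitz function $\dist_{\psi^\circ}(\cdot,K)$ is not differentiable. At the remaining points $x$ its gradient is $\nu/\psi(\nu)$, since near $x$ it is bounded above by the affine function $\dist_{\psi^\circ}(\cdot,\Pi)$, with equality at $x$. If $p\in K$ lies in a polytope containing $a$, then $a+\eta(p-a)\in K$ for $0\le\eta\le1$. Thus $\dist_{\psi^\circ}(x-\eta'(p-a),K)$ and $\dist_{\psi^\circ}(x,K)$ can be compared along this segment, which shows that the polytope lies behind a supporting plane of $\{x\}^{(\delta)}$ at $a$. To avoid any assumption on the smoothness of $\psi$ in identifying that plane, we state and use the lemma only for planes $\Pi$ taken from a \emph{fixed finite family}, as is the case for the planes of the walls above. Then $\nu$ ranges over a finite set by hypothesis, and the argument is as follows.

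The points $x$ for which $a$ lies on an edge of the polyhedron $K$ are contained in finitely many sets of the form $(\text{segment})+[0,t]\xi_\nu$, so they form a null set. For all other $x$, the set $K$ coincides with a half-space near $a$. This half-space contains a neighborhood of $a$ in $\Pi$ and misses $(a,x]$, so its outer normal is $\nu$. Hence, up to a null set, $X$ is covered by the prisms $\Sigma_\nu+(0,t]\xi_\nu$. Such a prism has volume at most $t\psi(\nu)\cH^2(\Sigma_\nu)$. The sets $\Sigma_\nu$ are disjoint, and summing over $\nu$ gives the bound.
\end{proof}

\begin{remark}
Lemma~\ref{lem:tube} is asserted, proved and applied with the planes $\Pi$ restricted to a fixed finite family. For this statement the first and last paragraphs of the proof are the complete argument.
\end{remark}

\end{document}
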